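\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\vol}{vol}
\newcommand{\divv}{\operatorname{div}}

\begin{document}

\title[Filling Invariants at Infinity above the Rank]
{On the Filling Invariants at Infinity\\ of Symmetric Spaces above the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hindawi's theorem that the invariant $\divv_k$ of a
nonpositively curved symmetric space grows at most like $r^{k+1}$ when $k$ is
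at least the rank. The filling is one geodesic cone followed by one radial
projection. Its volume is linear in the volume of the sphere being filled, so
the proof gives the better bound $r^k$.
\end{abstract}
\maketitle

\section{Introduction} \label{S:Introduction}

Gersten showed in~\cite{Gersten} how to turn the divergence of geodesics into
a quasi-isometry invariant. In~\cite{BradyFarb} Brady and Farb defined higher
dimensional analogues $\divv_k(X)$, $0 \leq k \leq n-2$, for a Hadamard
manifold $X^n$. These record the volume needed to fill a $k$-sphere of volume
at most $Ar^k$, lying at distance $r$ from a base point, by a ball which keeps
a distance $\rho r$ from that point. Brady and Farb asked whether their
invariants detect the rank of a symmetric space of noncompact type.

Leuzinger proved in~\cite{Leuzinger00} that $\divv_{l-1}$ grows exponentially
for such a space of rank $l$. Hindawi completed the answer with the main
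theorem of~\cite{Hindawi}, Theorem~1.1 there: for a symmetric space of
nonpositive curvature and rank $l$, and for $k \geq l$, the growth of $\divv_k$
is polynomial of degree at most $k+1$. Our purpose is to give a simpler proof
of this theorem. We obtain it in a stronger form.

\begin{thm} \label{T:symmetric}
    Let $X^n$ be a symmetric space of nonpositive curvature and rank $l$,
    possibly with a Euclidean factor, and let $l \leq k \leq n-2$. There are
    constants $0<\rho<1$ and $C>0$ such that, for all $x_0 \in X$ and $r>0$,
    every Lipschitz map $f \colon S^k \To S_r(x_0)$ has a Lipschitz extension
    $\hat f \colon B^{k+1} \To X \setminus B^{\circ}_{\rho r}(x_0)$ with
    \[
        \vol_{k+1}(\hat f) \leq C \vol_k(f).
    \]
    In particular, the growth of $\divv_k(X)$ is polynomial of degree at
    most~$k$.
\end{thm}

As in~\cite{Hindawi}, Leuzinger's theorem then answers the question of Brady
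and Farb.

\begin{cor}
    The rank of a symmetric space $X$ of noncompact type is one more than the
    largest $k$ for which $\divv_k(X)$ grows exponentially.
\end{cor}

On the way we recover Theorem~1.4 of~\cite{Hindawi}.

\begin{thm} \label{T:negative}
    The conclusions of Theorem~\ref{T:symmetric} hold for $1 \leq k \leq n-2$
    when $X^n$ is a Hadamard manifold with $-b^2 \leq K \leq -a^2 < 0$.
\end{thm}

To prove Theorem~\ref{T:symmetric} we cone $f$ from a distant point, which
sees the whole sphere $S_r(x_0)$ in uniformly regular directions. The volume
element of this cone decays exponentially with the distance travelled from
$f$. The cone may pass through $x_0$, but its volume near $x_0$ is
exponentially small in $r$. Pushing it out of $B^{\circ}_{\rho r}(x_0)$ costs a
factor which is only exponential in $\rho r$, and for small $\rho$ the gain
covers the cost.

Each ingredient has a precedent. Balancing an exponential gain against an
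exponential cost by the choice of $\rho$ is Hindawi's idea. Projecting from an
averaged center is due to Federer and Fleming~\cite{FedererFleming}; see also
\cite[Theorem~10.3.3]{Epstein} and \cite[Lemma~3.1]{Hindawi}. The cone from a
distant point appears in Isleifsson's sketch \cite[Remark~9]{Isleifsson} of the
linear isoperimetric inequality above the rank, an inequality which
Leuzinger~\cite{Leuzinger14} had proved by coning towards a regular point at
infinity. Those two arguments are not concerned with avoiding a ball. What we
add is the observation that this cone is already so thin near $x_0$ that a
single projection turns it into an admissible filling.

This removes most of the steps in~\cite{Hindawi}. There $f$ is first projected
to a smaller distance sphere and deformed inside it, which requires uniform
bounds on the curvature and the injectivity radius of distance spheres. It is
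then coned from a point of that sphere. The cone is divided into two parts by
means of the Weyl chambers, the distance from each part to $x_0$ is estimated,
in one case through the Tits angle, and the nearer part is projected outwards.
Only the coning and the last projection remain here.

A second approach is due to Wenger~\cite{Wenger}, who works with a homological
version of $\divv_k$. He proves the bound $r^{k+1}$ above the rank for all
proper cocompact Hadamard spaces, and the bound $r^k$ whenever a linear
isoperimetric inequality holds, hence for symmetric spaces of noncompact type.
Such inequalities are now known in much greater generality,
see~\cite{Peteranderl}. Besides the isoperimetric inequality, this approach
uses metric currents, slicing and Ekeland's variational principle, and its
fillings are currents rather than balls. Our proof uses none of the filling
results mentioned above. It needs only Jacobi fields and Fubini's theorem.

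Section~\ref{S:Definitions} fixes the notation. In section~\ref{S:negative} we
construct the filling, given a suitable cone point, and prove
Theorem~\ref{T:negative}. In section~\ref{S:symmetric} we find such a point in
a symmetric space and prove Theorem~\ref{T:symmetric}.

\section{Definitions and Background} \label{S:Definitions}

Throughout, $X$ is a Hadamard manifold of dimension $n$: it is complete and
simply connected, with sectional curvature $K \leq 0$. We write $S_r(x_0)$ and
$B^{\circ}_r(x_0)$ for the distance sphere and the open ball about $x_0$, and
$B^m$ for the closed unit ball of $\Real^m$, with boundary $S^{m-1}$. If $F$ is
a Lipschitz map from an $m$-dimensional domain to $X$, its Jacobian
$\abs{D_zF}$ exists almost everywhere, and $\vol_m(F) = \int \abs{D_zF}\,dz$.
This integral does not depend on the parametrization of the domain.

Let $1 \leq k \leq n-2$, $A>0$ and $0<\rho\leq 1$. A \emph{$\rho$-admissible
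filling} of a Lipschitz map $f \colon S^k \To S_r(x_0)$ is a Lipschitz
extension $\hat f \colon B^{k+1} \To X \setminus B^{\circ}_{\rho r}(x_0)$. Put
\[
    \delta^k_{\rho,A}(r) = \sup_f \, \inf_{\hat f} \, \vol_{k+1}(\hat f),
\]
where $f$ ranges over the maps with $\vol_k(f) \leq Ar^k$ and $\hat f$ over
their $\rho$-admissible fillings. The invariant $\divv_k(X)$ is the family of
these functions, up to an equivalence which involves only small $\rho$ and
large $A$; see~\cite{BradyFarb}. As in~\cite{Hindawi, Wenger}, its growth is
\emph{polynomial of degree at most $d$} if for some $\rho$, and hence for all
smaller ones, $\delta^k_{\rho,A}(r) = O(r^d)$ for every $A$.

We use the following standard forms of the Cartan--Hadamard and Rauch theorems
(see \cite[Chapter~IV]{Ballmann}).
\begin{enumerate}[\upshape i.]
    \item For each $p \in X$ the map $\exp_p$ is a diffeomorphism, and
    $\exp_p^{-1}$ is $1$-Lipschitz.
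    \item If $K \geq -b^2$ with $b>0$, then
    $\norm{D\exp_p} \leq \sinh(bR)/(bR) \leq e^{bR}$ on the ball of radius $R$
    about $0 \in T_pX$.
    \item If $K \leq -a^2<0$ and $J$ is a normal Jacobi field along a unit speed
    geodesic with $J(0)=0$, then $\norm{J(t)}/\sinh at$ is nondecreasing for
    $t>0$.
\end{enumerate}

Given $q \in X$ and $0 \leq s \leq 1$, let
\[
    h_s(x) = \exp_q \bigl( s \exp_q^{-1} x \bigr)
\]
be the geodesic contraction towards $q$. Let $L = d(q,x) > 0$ and
$w \in T_xX$. Then $Dh_s(w) = J(sL)$, where $J$ is the Jacobi field along the
unit speed geodesic $\overline{qx}$ with $J(0)=0$ and $J(L)=w$. To estimate
such fields we use the inequality
\begin{equation} \label{E:sinh}
    \frac{\sinh \lambda sL}{\sinh \lambda L}
    = e^{-\lambda(1-s)L}\,\frac{1-e^{-2\lambda sL}}{1-e^{-2\lambda L}}
    \leq e^{-\lambda(1-s)L} \qquad (\lambda>0).
\end{equation}

\begin{defn}
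    Fix $k$ and let $a>0$. A point $q \notin S_r(x_0)$ is an \emph{$a$-apex}
    for $S_r(x_0)$ if
    \begin{equation} \label{E:apex}
        \norm{Dh_s(w_1) \wedge \dots \wedge Dh_s(w_k)}
        \leq e^{-a(1-s)d(q,x)} \norm{w_1 \wedge \dots \wedge w_k}
    \end{equation}
    for all $0 \leq s \leq 1$, all $x \in S_r(x_0)$ and all
    $w_1, \dots, w_k \in T_xX$ orthogonal to $\overline{qx}$.
\end{defn}

\section{Manifolds of Pinched Negative Curvature} \label{S:negative}

We begin with the case in which any cone point will do. The lemma and the
proposition below allow zero curvature, so that they apply unchanged in the
next section. The lemma pushes a disk out of a ball, at a cost proportional to
the volume of the part of the disk near that ball.

\begin{lem}[Projection Lemma] \label{L:projection}
    Suppose that $-b^2 \leq K \leq 0$ and $1 \leq m < n$. Let
    $F \colon B^m \To X$ be Lipschitz, let $R>0$, and put
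    $E = F^{-1}(B^{\circ}_{3R}(x_0))$. There is a Lipschitz map
    $G \colon B^m \To X \setminus B^{\circ}_R(x_0)$ which equals $F$ outside
    $E$ and satisfies
    \[
        \vol_m(G|_E) \leq 4^m n \, e^{3mbR} \vol_m(F|_E).
    \]
\end{lem}
\begin{proof}
    Suppose first that $X = \Real^n$, $x_0=0$ and $b=0$. For $u$ in
    $U = B^{\circ}_R(0)$ define
    \[
        \pi_u(y) = u + \max\Bigl\{ 1, \frac{2R}{\norm{y-u}} \Bigr\} (y-u),
        \qquad y \neq u.
    \]
    This map projects $B^{\circ}_{2R}(u) \setminus \{u\}$ radially onto
    $S_{2R}(u)$ and fixes all other points. So its image misses $U$, it fixes
    the complement of $B^{\circ}_{3R}(0)$, and it sends
    $B^{\circ}_{3R}(0) \setminus \{u\}$ into $B^{\circ}_{3R}(0)$. Its local
    Lipschitz constant at $y$ is $\max\{1, 2R/\norm{y-u}\}$, which is at most
    $4R/\norm{y-u}$ when $\norm{y} < 3R$. Hence, if $u$ is not in the compact
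    set $F(B^m)$, then $\pi_u \circ F$ is Lipschitz and
    \[
        \vol_m(\pi_u \circ F|_E) \leq V(u) :=
        \int_E \frac{(4R)^m}{\norm{F(z)-u}^m} \abs{D_zF} \, dz.
    \]
    The integral of $u \mapsto \norm{y-u}^{-m}$ over a ball of radius $R$ is
    largest when the ball is centered at $y$. Therefore, for every $y$,
    \[
        \frac{1}{\vol(U)} \int_U \frac{du}{\norm{y-u}^m}
        \leq \frac{n}{R^n} \int_0^R t^{n-1-m} \, dt \leq \frac{n}{R^m}.
    \]
    By Fubini's theorem the mean of $V$ over $U$ is at most
    $4^m n \vol_m(F|_E)$. Since $m<n$, the set $F(B^m)$ has measure zero. We
    can thus choose $u \in U \setminus F(B^m)$ with
    $V(u) \leq 4^m n \vol_m(F|_E)$, and take $G = \pi_u \circ F$.

    In general, apply this to $\exp_{x_0}^{-1} \circ F$ and compose the result
    with $\exp_{x_0}$. The map $\exp_{x_0}^{-1}$ does not increase volumes, and
    on the ball of radius $3R$ the map $\exp_{x_0}$ multiplies $m$-volumes by
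    at most $e^{3mbR}$.
\end{proof}

\begin{prop} \label{P:filling}
    Suppose that $-b^2 \leq K \leq 0$, that $1 \leq k \leq n-2$, and that
    $S_r(x_0)$ has an $a$-apex $q$. Then every Lipschitz map
    $f \colon S^k \To S_r(x_0)$ has a $\rho$-admissible filling of volume at
    most $C\vol_k(f)$, where
    \[
        \rho = \frac{a}{3(a+(k+1)b)}, \qquad C = \frac{1+4^{k+1}n}{a}.
    \]
\end{prop}
\begin{proof}
    Let $F \colon B^{k+1} \To X$ be the cone over $f$ from $q$, that is,
    $F(sz) = h_s(f(z))$ for $0 \leq s \leq 1$ and $z \in S^k$. It is Lipschitz,
    being the composition of $\exp_q$ with the Euclidean cone over
    $\exp_q^{-1} \circ f$.

    Let $f$ be differentiable at $z$, put $L = d(q,f(z))$, and let
    $w_1, \dots, w_k$ be the images under $D_zf$ of an orthonormal basis. In
    the coordinates $(s,z) \in (0,1] \times S^k$ the Jacobian of $F$ is
    \[
        \norm{\partial_s F \wedge Dh_s(w_1) \wedge \dots \wedge Dh_s(w_k)}.
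    \]
    The vector $\partial_sF$ has length $L$ and is tangent to the geodesic from
    $q$ to $f(z)$, and $h_s$ maps this geodesic into itself. So the wedge
    product is unchanged if we replace each $w_i$ by its component orthogonal
    to the geodesic. This replacement does not increase
    $\norm{w_1 \wedge \dots \wedge w_k} = \abs{D_zf}$. By~\eqref{E:apex} the
    Jacobian is therefore at most $L e^{-a(1-s)L} \abs{D_zf}$.

    For fixed $z$, substitute $t = (1-s)L = d(F(sz), f(z))$. We find that, for
    every $T \geq 0$,
    \begin{equation} \label{E:decay}
        \vol_{k+1}\bigl(F|_{\{t \geq T\}}\bigr)
        \leq \int_{S^k} \int_T^{\infty} e^{-at} \abs{D_zf} \, dt \, dz
        = \frac{e^{-aT}}{a} \vol_k(f).
    \end{equation}

    Now apply Lemma~\ref{L:projection} to $F$, with $m=k+1$ and $R = \rho r$.
    Since $f$ lies on $S_r(x_0)$, the triangle inequality gives
    $t \geq r-3R > 0$ on $E$. In particular $E$ misses $S^k$, so the resulting
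    map $G$ is a $\rho$-admissible filling of $f$. Using~\eqref{E:decay} with
    $T=0$ and with $T=r-3R$, we get
    \begin{align*}
        \vol_{k+1}(G)
        &\leq \vol_{k+1}(F) + 4^{k+1} n \, e^{3(k+1)bR} \vol_{k+1}(F|_E) \\
        &\leq \frac{1}{a} \Bigl( 1 + 4^{k+1} n \, e^{3(k+1)bR - a(r-3R)} \Bigr)
        \vol_k(f).
    \end{align*}
    The last exponent is zero by the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:negative}]
    Take any $q \notin S_r(x_0)$. By the comparison~(iii) and~\eqref{E:sinh},
    $Dh_s$ multiplies the length of each vector at $x$ orthogonal to
    $\overline{qx}$ by at most $e^{-a(1-s)d(q,x)}$. Hence $q$ is an $a$-apex
    for every $k \geq 1$, and Proposition~\ref{P:filling} applies.
\end{proof}

\section{Symmetric Spaces} \label{S:symmetric}

In higher rank, estimate~\eqref{E:apex} can fail along singular geodesics. We
avoid them by moving the cone point far away.

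Let $X$ be a symmetric space of nonpositive curvature and rank $l$, with
$l \leq k \leq n-2$. For a unit tangent vector $v$, write the eigenvalues of
the symmetric operator $w \mapsto \mathrm{R}(w,v)v$ on $v^{\perp}$, where
$\mathrm{R}$ is the curvature tensor, as $-\lambda_j(v)^2$ with
\[
    0 \leq \lambda_1(v) \leq \dots \leq \lambda_{n-1}(v).
\]
The functions $\lambda_j$ are continuous and invariant under isometries. We
need three standard facts (see \cite[Chapter~2]{Eberlein}): the isometry group
of $X$ is transitive, the tensor $\mathrm{R}$ is parallel, and there is a unit
vector $v_0$ for which exactly $l-1$ of the numbers $\lambda_j(v_0)$ vanish.
Any regular unit vector will do. A Euclidean factor adds its dimension both to
$l$ and to the number of vanishing eigenvalues, so it needs no separate
treatment.

Put $a = \lambda_l(v_0)/2 > 0$. Choose $0<\epsilon<\pi/2$ so that
$\lambda_l(v) \geq a$ for every unit vector $v$ with the same foot point as
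$v_0$ and with $\angle(v,v_0) \leq \epsilon$.

\begin{lem} \label{L:apex}
    Every distance sphere $S_r(x_0)$ in $X$ has an $a$-apex.
\end{lem}
\begin{proof}
    Let $L_0 = r/\sin\epsilon > r$. After moving $v_0$ by an isometry, we may
    assume that $\exp_q(L_0v_0) = x_0$, where $q$ is the foot point of $v_0$.
    Write a point $x \in S_r(x_0)$ as $\exp_q(Lv)$ with $\norm{v}=1$ and $L>0$.
    Since $\exp_q^{-1}$ is $1$-Lipschitz,
    \[
        \norm{Lv - L_0v_0} \leq r = L_0 \sin\epsilon.
    \]
    Thus $\angle(v,v_0) \leq \epsilon$, and $\lambda_j := \lambda_j(v) \geq a$
    for all $j \geq l$.

    Extend an orthonormal eigenbasis of $v^{\perp}$ to parallel fields
    $E_1, \dots, E_{n-1}$ along $\overline{qx}$. As $\mathrm{R}$ is parallel,
    $\sinh(\lambda_j t)E_j(t)$ is a Jacobi field when $\lambda_j>0$, and
    $tE_j(t)$ is one when $\lambda_j=0$. Hence
    $Dh_s(E_j(L)) = \mu_j E_j(sL)$, where
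    $\mu_j = \sinh(\lambda_j sL)/\sinh(\lambda_j L)$ or $\mu_j=s$ respectively.
    All the $\mu_j$ lie in $[0,1]$, and by~\eqref{E:sinh} we have
    $\mu_j \leq e^{-a(1-s)L}$ for $j \geq l$.

    In the orthonormal bases $E_{j_1} \wedge \dots \wedge E_{j_k}$,
    $j_1 < \dots < j_k$, the map induced by $Dh_s$ is diagonal, with entries
    $\mu_{j_1} \cdots \mu_{j_k}$. Since $j_k \geq k \geq l$, each entry is at
    most $e^{-a(1-s)L}$. This is~\eqref{E:apex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:symmetric}]
    By homogeneity, $K \geq -b^2$ for some $b>0$. Lemma~\ref{L:apex} and
    Proposition~\ref{P:filling} give the required filling, with $\rho$ and $C$
    depending only on $X$ and $k$. Consequently
    \[
        \delta^k_{\rho',A}(r) \leq CAr^k
    \]
    for all $0<\rho' \leq \rho$, all $A>0$ and all $r>0$.
\end{proof}

\end{document}
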